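\documentclass[a4paper, leqno, 12pt]{article}

\title{\textsc{A short proof of the arithmetic Riemann-Roch theorem for pointed stable curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\ac}{\widehat{\mathrm{c}}_{1}}
\newcommand{\ACH}{\widehat{\mathrm{CH}}{}}
\newcommand{\detp}{\det\nolimits^{\prime}}
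\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BS}{\mathcal{S}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\setcounter{tocdepth}{1}
\maketitle

{\footnotesize
\textsc{Abstract.-} A theorem of Freixas i Montplet relates the arithmetic self-intersection of the logarithmic dualizing sheaf of a pointed stable curve, with its hyperbolic metric, to a Quillen metric built from the Selberg zeta function. We give a short proof, with the exact constants, in every genus and over every arithmetic ring of dimension at most 1. We cap off the cusps, and compare the determinant of the resulting laplacian with $Z'(1)$ by computing the mass of a set of Brownian loops in two ways. A scaling argument removes the need to evaluate any determinant on a cusp.

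\medskip
\textsc{R\'esum\'e.-} Nous donnons une preuve courte, avec les constantes exactes, du th\'eor\`eme de Riemann-Roch arithm\'etique de Freixas i Montplet pour les courbes stables point\'ees. Apr\`es lissage de la m\'etrique aux pointes, nous comparons le d\'eterminant du laplacien \`a $Z'(1)$ en calculant de deux fa\c{c}ons la masse d'un ensemble de lacets browniens. Un argument d'homog\'en\'eit\'e \'evite tout calcul de d\'eterminant sur une pointe.\par}

\tableofcontents

\section{Introduction}
Fix an arithmetic ring $(\OO,\Sigma,F_{\infty})$ in the sense of Gillet and Soul\'e \cite{GS1}, of Krull dimension at most $1$, and put $\BS=\Spec\OO$. Consider a pointed stable curve $(\pi:\XX\rightarrow\BS;\sigma_{1},\ldots,\sigma_{n})$ of genus $g$ \cite{Knudsen} with regular total space, and write $D=\sigma_{1}+\ldots+\sigma_{n}$. Once the marked points are removed, each complex fiber carries a complete hyperbolic metric. This gives a hermitian line bundle $\omega_{\XX/\BS}(D)_{\hyp}$. Its metric is singular along $D$, but its arithmetic self-intersection is defined in the pre-log-log theory of Burgos, Kramer and K\"uhn \cite{BKK}.

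The classical arithmetic Riemann-Roch theorem requires smooth metrics. In \cite{Freixas}, Freixas i Montplet found the formula that replaces it in this situation. The determinant of the laplacian gives way to the derivative at $1$ of the Selberg zeta function, and a new term appears: the product $\psi_{W}$ of the cotangent lines at the marked points, with Wolpert's metric. The definitions are recalled in Section \ref{section:conventions}.

\begin{theoremA}[Freixas i Montplet]
Suppose $g,n\geq 0$ and $2g-2+n>0$, and let $\XX\rightarrow\BS$ be as above. Put $\Delta_{\XX/\BS}=\sum_{\wp}n_{\wp}\wp$, where $n_{\wp}$ counts the nodes of the geometric fiber over the closed point $\wp$. Then, in $\ACH^{1}(\BS)$,
\begin{displaymath}
12\,\ac(\lambda(\omega_{\XX/\BS})_{Q})-\Delta_{\XX/\BS}+\ac(\psi_{W})
=\pi_{\ast}\bigl(\ac(\omega_{\XX/\BS}(D)_{\hyp})^{2}\bigr)+\ac(\OO(C(g,n))).
\end{displaymath}
\end{theoremA}

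The purpose of this article is to give a short proof of Theorem A. We replace the hyperbolic metric near the cusps by a smooth metric $\rho$, to which the classical theorem applies. The effect on the self-intersection is an integral in one variable. The real problem is to compare the determinant $\detp\Delta_{\rho}$ with the Selberg zeta value $Z'(U,1)$ of a punctured fiber $U$.

To do so, we surround each cusp by a disc $|z|<e^{-R}$ containing the modified region, and we consider the Brownian loops that do not stay inside these discs. The loop measure is conformally invariant and does not see the punctures, so the regularized mass of this set can be computed with either metric. With $\rho$ we obtain $\detp\Delta_{\rho}$ and the explicit determinant of a disc. With the hyperbolic metric we sort the loops by homotopy class:
\begin{itemize}
\item[--] the hyperbolic classes give the Selberg zeta function;
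\item[--] the parabolic classes give $R/6$ per cusp;
\item[--] the trivial class gives a known multiple of the area, together with a term $c/R$ per cusp, whose shape is forced by the dilations of the upper half plane.
\end{itemize}
The resulting identity holds for all $R$ in an interval, and its constant term is the comparison we want. There is no need to compute $c$. In this way the constant attached to a cusp, whose determination is the hard part of Theorem A, comes from the determinant of the flat disc.

Let us compare this with earlier work. The proof in \cite{Freixas} attaches elliptic tails to the marked points and works at the boundary of the moduli stack. It rests on Wolpert's analysis of degenerating hyperbolic metrics and Selberg zeta functions, and on Burger's asymptotics for small eigenvalues. Hahn \cite{Hahn} obtained the formula up to an undetermined constant by degenerating the metric. Finski \cite{Finski1}, \cite{Finski2} developed a general theory of Quillen metrics with cusps, and matched it with the Selberg zeta function through degenerations.

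The closest proof to ours is that of Freixas i Montplet and von Pippich \cite{FvP}, which also covers elliptic points. The plan of capping off the cusps and discarding the determinants of small discs is taken from their work. They carry it out with Mayer-Vietoris formulas for compact and non-compact surfaces, the full Selberg trace formula, and an asymptotic evaluation of the determinant of the pseudo-laplacian of a cusp by means of Bessel functions. None of these is needed here. We use no moduli space, no degenerating family and no spectral decomposition of the punctured surface.

The loop measure is due to Lawler and Werner \cite{LW}. Its relation to determinants goes back to Le Jan \cite{LeJan} and Dub\'edat \cite{Dubedat}; see also \cite{APPS}. Wang and Xue \cite{WX} had the idea of combining its conformal invariance, the polarity of punctures and the mass of a homotopy class, in order to compare a surface with a punctured copy of it. Lemonde and Wang \cite{LemondeWang} expressed the Selberg zeta function as a mass of loops with killing. Our contribution is the treatment of the trivial and parabolic classes at a cusp, and of the zero mode, which turns these ideas into an exact comparison of Quillen metrics.

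The text is arranged as follows. Section \ref{section:conventions} contains the normalizations and the classical theorem for smooth metrics. Section \ref{section:loops} collects what we need on determinants and loops. The Quillen metrics are compared in Section \ref{section:comparison} and the self-intersections in Section \ref{section:proof}, where Theorem A is deduced.

\section{Conventions and notations}\label{section:conventions}
Our normalizations are those of \cite[Sec. 2]{Freixas}. With $\zeta$ the Riemann zeta function, we set
\begin{align*}
b&=2\zeta'(-1)-\tfrac14+\tfrac12\log(2\pi),\\
C(g,n)&=\exp\bigl((2g-2+n)(\tfrac12-12\zeta'(-1))\bigr),\\
E(g,n)&=2^{(g+2-n)/3}\,\pi^{-n/2}\,e^{(2g-2+n)b}.
\end{align*}
We also use the formula for $C(g,0)$ when $g=0,1$.

Let $X$ be a compact connected Riemann surface of genus $g$. A conformal riemannian metric $m=e^{2\phi}|dz|^{2}$ induces the norm $\|dz\|_{m}^{2}=2e^{-2\phi}$ on $\omega_{X}$. We write $dA_{m}$ for its area element, $A_{m}$ for its total area and $\Delta_{m}=d^{\ast}d$ for its laplacian on functions. By Serre duality $\lambda(\omega_{X})=\det H^{0}(X,\omega_{X})\otimes H^{0}(X,\OO_{X})$, and the $L^{2}$ metric is
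\begin{equation}\label{eq:L2}
\|\alpha_{1}\wedge\ldots\wedge\alpha_{g}\otimes 1\|_{L^{2},m}^{2}=\frac{A_{m}}{2\pi}\,\det\Bigl(\frac{i}{2\pi}\int_{X}\alpha_{j}\wedge\overline{\alpha_{k}}\Bigr).
\end{equation}

Let $U=X\setminus\lbrace p_{1},\ldots,p_{n}\rbrace=\Gamma\backslash\HH$, and let $h$ be its complete metric of curvature $-1$, so that $A_{h}=2\pi(2g-2+n)$. After a conjugation, the stabilizer of the cusp $p_{j}$ is generated by $\tau\mapsto\tau+1$. The function $z=e^{2\pi i\tau}$ is then a coordinate at $p_{j}$, unique up to rotation, called an \textit{rs} coordinate. Throughout we put $u=-\log|z|$. Near $p_{j}$ we have
\begin{displaymath}
h=e^{2(u-\log u)}|dz|^{2},\qquad\|dz/z\|_{h}=\sqrt{2}\,u.
\end{displaymath}
The induced metric on $\omega_{X}(p_{1}+\ldots+p_{n})$ is the one denoted by the subscript $\hyp$.

\begin{definition}[Wolpert metric \cite{Wolpert}]
The line $\omega_{X,p_{j}}$ is metrized by $\|dz\|_{W}=1$, for $z$ an \textit{rs} coordinate. The tensor product of these hermitian lines is $\psi_{W}$.
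\end{definition}

For $\operatorname{Re}s>1$ the Selberg zeta function is the convergent product
\begin{displaymath}
Z(U,s)=\prod_{\gamma}\prod_{k\geq 0}(1-e^{-(s+k)l(\gamma)})
\end{displaymath}
over the oriented primitive closed geodesics.\footnote{This is the standard function, as in \cite{Hejhal} and \cite{FvP}. In the arXiv version of \cite[Sec. 2]{Freixas}, the inner product should start at $k=0$, and ``simple'' is to be read as ``primitive''.} It continues meromorphically and has a simple zero at $s=1$ \cite{Hejhal}.

\begin{definition}[Quillen metrics]\label{definition:Quillen}
For the hyperbolic metric $h$ and for a smooth conformal metric $\rho$ on $X$, respectively, we put
\begin{displaymath}
\|\cdot\|_{Q}^{2}=\frac{\|\cdot\|_{L^{2},h}^{2}}{E(g,n)Z'(U,1)},\qquad
\|\cdot\|_{Q,\rho}^{2}=\frac{\|\cdot\|_{L^{2},\rho}^{2}}{2^{(g+2)/3}\detp\Delta_{\rho}}.
\end{displaymath}
\end{definition}
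The last denominator is the zeta regularized determinant of the $\overline{\partial}$-laplacian $\frac12\Delta_{\rho}$, so $\|\cdot\|_{Q,\rho}$ is the usual Quillen metric.

Over $\BS$, these constructions are performed on every complex fiber. We write $\OO(C)$ for the trivial line bundle with norm $C|\cdot|$. For an $F_{\infty}$-invariant $c\in\RR^{\Sigma}$ we abbreviate $[c]=\ac(\OO(e^{c}))$. Thus multiplying the norm of a line bundle on $\BS$ by $e^{c}$ adds $[c]$ to its class. We also abbreviate $\overline{L}\cdot\overline{M}=\pi_{\ast}(\ac(\overline{L})\,\ac(\overline{M}))$.

This pairing is symmetric and bilinear, and its definition gives the two following rules (\cite{GS1}, \cite[Sec. 6]{Deligne}, \cite[Sec. 7]{BKK}). If $\overline{L}'$ is obtained from $\overline{L}$ by multiplying the norm by $e^{f}$, both metrics being pre-log-log, then
\begin{equation}\label{eq:rule1}
\overline{L}'\cdot\overline{L}'-\overline{L}\cdot\overline{L}=\Bigl[\int f\,\bigl(c_{1}(\overline{L})+c_{1}(\overline{L}')\bigr)\Bigr].
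\end{equation}
If $\OO(D)$ and $M$ carry smooth metrics and $1_{D}$ is the canonical section, then
\begin{equation}\label{eq:rule2}
\overline{\OO(D)}\cdot\overline{M}=\sum_{j}\ac(\sigma_{j}^{\ast}\overline{M})+\Bigl[\int\log\|1_{D}\|\,c_{1}(\overline{M})\Bigr].
\end{equation}
The integrals are taken over the complex fibers.

Our arithmetic input is the Noether formula for smooth metrics. It does not involve marked points.

\begin{theorem}[Mumford, Deligne, Gillet-Soul\'e, Saito]\label{theorem:smooth}
Let $\XX\rightarrow\BS$ be a projective flat curve of genus $g\geq 0$, with $\XX$ regular and with connected nodal geometric fibers. For every smooth $F_{\infty}$-invariant conformal metric $\rho$ on the complex fibers,
\begin{displaymath}
12\,\ac(\lambda(\omega_{\XX/\BS})_{Q,\rho})-\Delta_{\XX/\BS}=\omega_{\XX/\BS,\rho}\cdot\omega_{\XX/\BS,\rho}+[\log C(g,0)].
\end{displaymath}
\end{theorem}

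Here are the references. Deligne's isomorphism $\lambda(\omega)^{\otimes 12}\simeq\langle\omega,\omega\rangle$ on the generic fiber is an isometry up to a constant depending only on $g$ (\cite[Th. 11.4]{Deligne}, \cite{BGS}). The constant is $C(g,0)$ by \cite{GS2}; see also \cite{Soule}. The order of the isomorphism at $\wp$ is $n_{\wp}$ (\cite{Mumford}, \cite{MB}, \cite[Th. 1]{Saito}).\footnote{One may take the residue field algebraically closed, since an extension of discrete valuation rings of ramification index $1$ preserves the equations $xy=\varpi$ of the nodes. Contracting a rational tail lowers both the order and $n_{\wp}$ by $1$; in genus $0$ this reduces the claim to $\PP^{1}$.}

\section{Determinants and the Brownian loop measure}\label{section:loops}
\subsection{Finite parts}
Call a function $\theta$ on $(0,\infty)$ \textit{admissible} if, for some $P=a_{0}+a_{1}t^{-1/2}+a_{2}t^{-1}$, the difference $\theta-P\mathbf{1}_{(0,1)}$ is integrable for $dt/t$. Its \textit{finite part} is
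\begin{displaymath}
\FP(\theta)=\int_{0}^{\infty}\bigl(\theta-P\mathbf{1}_{(0,1)}\bigr)\frac{dt}{t}+\gamma_{E}a_{0}-2a_{1}-a_{2},
\end{displaymath}
where $\gamma_{E}$ is Euler's constant. This is a linear form, equal to $\int\theta\,dt/t$ when $\theta$ is integrable for $dt/t$. If $\theta$ is admissible, so is $e^{-\kappa t}\theta$ for $\kappa>0$, and dominated convergence gives
\begin{equation}\label{eq:FP}
\lim_{\kappa\to 0}\FP(e^{-\kappa t}\theta)=\FP(\theta).
\end{equation}

For heat traces, $\FP(\theta)$ is the derivative at $w=0$ of $\Gamma(w)^{-1}\int\theta\,t^{w-1}dt$. Hence $\FP(e^{-\kappa t})=-\log\kappa$. Likewise $\FP(\tr e^{-t\Delta}-1)=-\log\detp\Delta$ on a closed surface, and $\FP(\tr e^{-t\Delta})=-\log\det\Delta$ for the Dirichlet laplacian of a smooth disc. We need two classical evaluations.

\begin{theorem}\label{theorem:classical}
i. (Polyakov-Alvarez \cite{Alvarez}, \cite[Sec. 1]{OPS}; Weisberger \cite{Weisberger}.) Let $\phi$ be smooth on the closed unit disc $\overline{\DD}$, with polar coordinates $(r,\vartheta)$. The Dirichlet laplacian of $e^{2\phi}|dz|^{2}$ satisfies
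\begin{displaymath}
\log\det\Delta=c_{\DD}-\frac{1}{12\pi}\int_{\DD}|\nabla\phi|^{2}dx\,dy-\frac{1}{6\pi}\int_{\partial\DD}\phi\,d\vartheta-\frac{1}{4\pi}\int_{\partial\DD}\partial_{r}\phi\,d\vartheta,
\end{displaymath}
where $c_{\DD}=-\frac16\log 2-\frac12\log\pi-2\zeta'(-1)-\frac{5}{12}$.

ii. (D'Hoker-Phong \cite{DP}, Sarnak \cite{Sarnak}.) Let $p(t)$ be the value on the diagonal of the heat kernel of $\HH$. Then $p$ is admissible and $2\pi\FP(p)=-b$. Equivalently, $\detp\Delta_{h}=Z'(X,1)e^{(2g-2)b}$ for closed hyperbolic surfaces $X$.
\end{theorem}

\subsection{The loop measure}
Let $(M,m)$ be a riemannian surface, not necessarily complete, and let $p^{M}_{t}$ be its minimal (Dirichlet) heat kernel. Denote by $W^{t}_{x,y}$ the Wiener measure on paths $\eta:[0,t]\rightarrow M$ from $x$ to $y$. Its total mass is $p_{t}^{M}(x,y)$. The measure
\begin{displaymath}
\nu_{t}=\int_{M}W^{t}_{x,x}\,dA_{m}(x)
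\end{displaymath}
on loops of duration $t$ is invariant under rotation of the parameter. The \textit{Brownian loop measure} $\mu$ is the image of $\int_{0}^{\infty}\nu_{t}\,dt/t$ in the space of oriented loops modulo reparametrization.

The duration $T_{m}$ of a loop can almost surely be recovered from its quadratic variation, so it is a function on that space. For a measurable set of loops $\LA$ we put $\theta_{m}(\LA;t)=\nu_{t}(\LA)$. By definition,
\begin{displaymath}
\int_{\LA}e^{-\kappa T_{m}}d\mu=\int_{0}^{\infty}e^{-\kappa t}\,\theta_{m}(\LA;t)\frac{dt}{t}.
\end{displaymath}
The following properties are standard; see \cite{LW}, \cite[Sec. 3]{APPS} and \cite[Sec. 2 and 3]{WX}.

\begin{proposition}\label{proposition:loops}
i. The measure $\nu_{t}$ of an open subset $V\subset M$ is the restriction of that of $M$ to the loops contained in $V$. The loops through a given point form a null set.

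ii. If $f$ is smooth and positive, then $m$ and $fm$ define the same measure $\mu$. For a loop $\eta$ parametrized by $m$-time, $T_{fm}=\int_{0}^{T_{m}}f(\eta(t))\,dt$.

iii. Write $M=\Gamma\backslash\widetilde{M}$ with $\widetilde{M}$ simply connected, and let $\gamma\in\Gamma$ have centralizer $\Gamma_{\gamma}$. On the free homotopy class of $\gamma$, the measure $\nu_{t}$ is the image of $\int_{\Gamma_{\gamma}\backslash\widetilde{M}}W^{t}_{\tau,\gamma\tau}\,dA_{m}(\tau)$.
\end{proposition}

We shall use one heat kernel estimate. Suppose $M$ is closed, $V\subset M$ is open with smooth boundary and $F\subset V$ is compact. By the maximum principle, for $x\in F$ and all $t>0$,
\begin{equation}\label{eq:Kac}
0\leq p^{M}_{t}(x,x)-p^{V}_{t}(x,x)\leq\sup_{t'\leq t,\ y\in\partial V}p^{M}_{t'}(x,y)\ll\min(t,1),
\end{equation}
uniformly in $x$. The difference in (\ref{eq:Kac}) is the $W^{t}_{x,x}$-mass of the loops that leave $V$.

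The next formula appears in \cite{WX} for $s=1$ and in \cite{LemondeWang} in general.

\begin{lemma}\label{lemma:class}
On a complete hyperbolic surface, let $\LA$ be the free homotopy class of the $k$-th iterate, $k\geq1$, of an oriented primitive closed geodesic of length $l$. For $s\geq 1$,
\begin{displaymath}
\int_{\LA}e^{-s(s-1)T_{h}}d\mu=\frac{1}{k}\,\frac{e^{-skl}}{1-e^{-kl}}.
\end{displaymath}
\end{lemma}
\begin{proof}
By Proposition \ref{proposition:loops} \textit{iii}, $\theta_{h}(\LA;t)$ is Selberg's orbital integral of the heat kernel (\cite[Ch. 9]{Buser}, \cite[proof of Lemma 3.2]{WX}):
\begin{displaymath}
\theta_{h}(\LA;t)=\frac{l}{2\sinh(kl/2)}\,\frac{e^{-t/4-(kl)^{2}/4t}}{\sqrt{4\pi t}}.
\end{displaymath}
Now apply $\int_{0}^{\infty}e^{-\alpha^{2}t-L^{2}/4t}(4\pi t)^{-1/2}\,dt/t=e^{-\alpha L}/L$ with $\alpha=s-\frac12$ and $L=kl$.
\end{proof}

We also need the equidistribution of long loops.

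\begin{lemma}\label{lemma:ergodic}
Let $(M,m)$ be closed and connected, and let $f\in L^{1}(M)$ be real with mean value $\overline{f}$. Denote by $\langle f\rangle_{\eta}=t^{-1}\int_{0}^{t}f(\eta(t'))\,dt'$ its average along a loop of duration $t$. Then
\begin{displaymath}
\lim_{t\to\infty}\int\bigl|\langle f\rangle_{\eta}-\overline{f}\bigr|\,d\nu_{t}(\eta)=0.
\end{displaymath}
\end{lemma}
\begin{proof}
The total mass of $\nu_{t}$ is $\tr e^{-t\Delta}$, which tends to $1$. By rotation invariance, $\int|\langle f\rangle_{\eta}|\,d\nu_{t}\leq\int_{M}|f(x)|\,p^{M}_{t}(x,x)\,dA_{m}\ll\|f\|_{L^{1}}$ for $t\geq 1$. We may therefore assume that $f$ is bounded, and also that $\overline{f}=0$. Let $(e_{i})_{i\geq0}$ be a real orthonormal eigenbasis of $\Delta$, with eigenvalues $0=\lambda_{0}<\lambda_{1}\leq\ldots$. Then
\begin{align*}
\int\langle f\rangle_{\eta}^{2}\,d\nu_{t}&=\int_{0}^{1}\tr\bigl(fe^{-vt\Delta}fe^{-(1-v)t\Delta}\bigr)\,dv\\
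&=\sum_{i,k}(fe_{i},e_{k})^{2}\int_{0}^{1}e^{-t(v\lambda_{i}+(1-v)\lambda_{k})}\,dv.
\end{align*}
The sum is finite for $t=1$. The term $i=k=0$ vanishes, and every other term decreases to $0$ as $t\to\infty$. So the sum tends to $0$, and we conclude by the Cauchy-Schwarz inequality.
\end{proof}

\section{On the comparison of the Quillen metrics}\label{section:comparison}
\subsection{Statement of the theorem}
Let $U\subset X$ and $h$ be as in Section \ref{section:conventions}.

\begin{construction}[Capping off the cusps]\label{construction:cap}
Choose $R_{0}>1$ so large that the discs $|z|<e^{-R_{0}}$, in \textit{rs} coordinates at the $p_{j}$, are embedded in $X$ and pairwise disjoint. Choose $R_{1}>R_{0}$ and a smooth function $\varphi$ on $(R_{0},\infty)$ such that
\begin{itemize}
\item[--] $\varphi(u)\leq u-\log u$, with equality for $u\leq R_{1}$;
\item[--] $\varphi$ is constant for large $u$.
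\end{itemize}
Let $\rho$ be equal to $e^{2\varphi(u)}|dz|^{2}$ on each disc, and to $h$ elsewhere. This is a smooth conformal metric on $X$. It satisfies $\rho\leq h$, with equality outside the union $K$ of the \textit{caps} $|z|\leq e^{-R_{1}}$. The number
\begin{equation}\label{eq:I}
I=\int_{R}^{\infty}\varphi'(u)^{2}\,du+R-2\log R-\frac{1}{R}
\end{equation}
does not depend on $R\in(R_{0},R_{1})$, because $\varphi'(R)=1-1/R$ on this interval.
\end{construction}

\begin{theorem}\label{theorem:comparison}
For the metric $\rho$ of Construction \ref{construction:cap},
\begin{displaymath}
\log\frac{\detp\Delta_{\rho}}{A_{\rho}}=\log\frac{Z'(U,1)}{A_{h}}+(2g-2+n)\,b+n\Bigl(c_{\DD}+\frac12-\frac{I}{6}\Bigr).
\end{displaymath}
\end{theorem}

For $n=0$ this is Theorem \ref{theorem:classical} \textit{ii}, so we assume $n\geq1$. Take $R\in(R_{0},R_{1})$. Let $N_{j}$ be the disc $|z|<e^{-R}$ at $p_{j}$, let $N=\bigcup_{j}N_{j}$, and put
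\begin{displaymath}
\LB=\lbrace\text{loops that are not contained in }N\rbrace.
\end{displaymath}
By Proposition \ref{proposition:loops} \textit{i}--\textit{ii}, the surfaces $(X,\rho)$ and $(U,h)$ have the same loop measure $\mu$. They differ only in the durations $T_{\rho}\leq T_{h}$ that they assign to a loop. The proof consists in evaluating, as $\kappa\to0$, the two regularized masses
\begin{displaymath}
M_{\rho}(\kappa)=\FP\bigl(e^{-\kappa t}\theta_{\rho}(\LB;t)\bigr),\qquad M_{h}(\kappa)=\FP\bigl(e^{-\kappa t}\theta_{h}(\LB;t)\bigr)
\end{displaymath}
and their difference.

\subsection{The mass for the smooth metric}
\begin{proposition}\label{proposition:smooth}
The mass $M_{\rho}(\kappa)$ is defined for $\kappa>0$, and as $\kappa\to0$
\begin{displaymath}
M_{\rho}(\kappa)=-\log\kappa-\log\detp\Delta_{\rho}+n\Bigl(c_{\DD}+\frac12-\frac{I}{6}+\frac{R}{6}-\frac{2}{3R}\Bigr)+o(1).
\end{displaymath}
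\end{proposition}
\begin{proof}
The discs $(N_{j},\rho)$ are all isometric. If $\Delta_{N_{1}}$ is the Dirichlet laplacian of the first one, then
\begin{equation}\label{eq:traces}
\theta_{\rho}(\LB;t)=1+(\tr e^{-t\Delta_{\rho}}-1)-n\tr e^{-t\Delta_{N_{1}}}.
\end{equation}
By (\ref{eq:FP}), $M_{\rho}(\kappa)=-\log\kappa-\log\detp\Delta_{\rho}+n\log\det\Delta_{N_{1}}+o(1)$.

The coordinate $e^{R}z$ identifies $N_{1}$ with $\DD$, and the conformal factor becomes $\phi=\varphi-R$. On the boundary, $\phi=-\log R$ and $\partial_{r}\phi=-(1-1/R)$. Theorem \ref{theorem:classical} \textit{i} gives
\begin{displaymath}
\log\det\Delta_{N_{1}}=c_{\DD}-\frac16\int_{R}^{\infty}\varphi'^{2}\,du+\frac13\log R+\frac12\Bigl(1-\frac1R\Bigr).
\end{displaymath}
It remains to substitute (\ref{eq:I}).
\end{proof}

\subsection{Change of duration}
\begin{proposition}\label{proposition:time}
The mass $M_{h}(\kappa)$ is defined for $\kappa>0$, and
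\begin{displaymath}
\lim_{\kappa\to0}\bigl(M_{\rho}(\kappa)-M_{h}(\kappa)\bigr)=\log(A_{h}/A_{\rho}).
\end{displaymath}
\end{proposition}
\begin{proof}
In this proof $\nu_{t}$ refers to $(X,\rho)$.

\textit{Step 1.} Let $\LC\subset\LB$ consist of the loops of $\LB$ that meet $K$. Let $N'$ be a union of discs intermediate between $K$ and $N$. A loop of $\LC$ that starts in $\overline{N'}$ leaves $N$, and one that starts outside $N'$ leaves $X\setminus K$. Two applications of (\ref{eq:Kac}) give $\nu_{t}(\LC)\ll\min(t,1)$. Therefore
\begin{displaymath}
\int_{\LC}e^{-\kappa T_{h}}d\mu\leq\int_{\LC}e^{-\kappa T_{\rho}}d\mu<\infty.
\end{displaymath}
On $\LB\setminus\LC$ we have $T_{h}=T_{\rho}$. Thus $e^{-\kappa t}\theta_{h}(\LB;t)$ differs from the admissible function $e^{-\kappa t}\theta_{\rho}(\LB;t)$ by a function integrable for $dt/t$. It is then admissible, and
\begin{equation}\label{eq:difference}
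M_{\rho}(\kappa)-M_{h}(\kappa)=\int_{\LB}\bigl(e^{-\kappa T_{\rho}}-e^{-\kappa T_{h}}\bigr)\,d\mu.
\end{equation}

\textit{Step 2.} Write $h=f\rho$. Then $f\geq1$, $f=1$ outside $K$, and $f$ is integrable on $(X,\rho)$ with mean value $\overline{f}=A_{h}/A_{\rho}$. A loop $\eta$ with $T_{\rho}=t$ has $T_{h}=t\langle f\rangle_{\eta}$. With the change of variable $t=v/\kappa$, the integral (\ref{eq:difference}) becomes
\begin{displaymath}
\int_{0}^{\infty}J_{\kappa}(v)\frac{dv}{v},\qquad J_{\kappa}(v)=\int_{\LB}\bigl(e^{-v}-e^{-v\langle f\rangle_{\eta}}\bigr)\,d\nu_{v/\kappa}(\eta).
\end{displaymath}
By rotation invariance and (\ref{eq:Kac}),
\begin{displaymath}
\int_{\LB}\langle f-1\rangle_{\eta}\,d\nu_{t}=\int_{K}(f(x)-1)\bigl(p_{t}^{X}(x,x)-p_{t}^{N}(x,x)\bigr)\,dA_{\rho}\ll 1
\end{displaymath}
uniformly in $t>0$. Since $0\leq e^{-v}-e^{-vy}\leq ve^{-v}(y-1)$ for $y\geq1$, we obtain $0\leq J_{\kappa}(v)\ll ve^{-v}$ uniformly in $\kappa$.

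By (\ref{eq:traces}), $\nu_{t}(\LB)\to1$ as $t\to\infty$. Together with Lemma \ref{lemma:ergodic}, this shows that $J_{\kappa}(v)\to e^{-v}-e^{-v\overline{f}}$ for every $v>0$ as $\kappa\to0$. By dominated convergence, (\ref{eq:difference}) tends to
\begin{displaymath}
\int_{0}^{\infty}\bigl(e^{-v}-e^{-v\overline{f}}\bigr)\frac{dv}{v}=\log\overline{f}.\qedhere
\end{displaymath}
\end{proof}

\subsection{The mass for the hyperbolic metric}
\begin{proposition}\label{proposition:hyperbolic}
There is a real number $c$, independent of $R$, such that as $\kappa\to0$
\begin{displaymath}
M_{h}(\kappa)=-\log\kappa-\log Z'(U,1)-(2g-2+n)\,b+n\Bigl(\frac{R}{6}-\frac{c}{R}\Bigr)+o(1).
\end{displaymath}
\end{proposition}
\begin{proof}
Split $\LB$ into $\LB_{\hyp}$, $\LB_{\mathrm{par}}$ and $\LB_{0}$, according as the free homotopy class of the loop in $U$ is hyperbolic, parabolic or trivial.

\textit{Step 1: hyperbolic classes.} No loop in such a class is contained in $N$. Write $\kappa=s(s-1)$ with $s>1$. Summing Lemma \ref{lemma:class} over all hyperbolic classes, we find
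\begin{equation}\label{eq:hyp}
\int_{\LB_{\hyp}}e^{-\kappa T_{h}}d\mu=-\log Z(U,s)=-\log\kappa-\log Z'(U,1)+o(1).
\end{equation}

\textit{Step 2: parabolic classes.} Let $\gamma_{j}$ generate the stabilizer of the cusp $p_{j}$. The parabolic classes are those of the $\gamma_{j}^{k}$, for $1\leq j\leq n$ and $k\neq0$, and they are pairwise distinct. The centralizer of $\gamma_{j}^{k}$ is $\langle\gamma_{j}\rangle$, and $z$ identifies $\langle\gamma_{j}\rangle\backslash\HH$ with the punctured disc $\DD^{\ast}$.

Hence the covering $\DD^{\ast}\rightarrow U$ maps the loops of winding number $k$ bijectively onto the class of $\gamma_{j}^{k}$. It preserves the measures, by Proposition \ref{proposition:loops} \textit{iii}. A loop of this class that is contained in $N$ must lie in $N_{j}$, and this happens exactly when its lift lies in $|z|<e^{-R}$.

We are thus led to the mass of the loops of winding number $k$ in $\DD^{\ast}$ that do not stay in $|z|<e^{-R}$. For its own hyperbolic metric, the annulus $e^{-L}<|z|<e^{-R}$ has a core geodesic of length $2\pi^{2}/(L-R)$. By conformal invariance, Lemma \ref{lemma:class} at $s=1$ and monotone convergence, the mass in question is
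\begin{displaymath}
\lim_{L\to\infty}\frac{1}{|k|}\Bigl(\frac{1}{e^{2\pi^{2}|k|/L}-1}-\frac{1}{e^{2\pi^{2}|k|/(L-R)}-1}\Bigr)=\frac{R}{2\pi^{2}k^{2}}.
\end{displaymath}
Summing over $k\neq0$ and $j$ gives $\mu(\LB_{\mathrm{par}})=nR/6$, and so
\begin{equation}\label{eq:par}
\int_{\LB_{\mathrm{par}}}e^{-\kappa T_{h}}d\mu=\frac{nR}{6}+o(1).
\end{equation}

\textit{Step 3: the trivial class.} By Proposition \ref{proposition:loops} \textit{iii}, the contractible loops of duration $t$ in $(U,h)$ have mass $A_{h}\,p(t)$. We must subtract those contained in some $N_{j}$. These are the contractible loops of $N_{j}\setminus\lbrace p_{j}\rbrace$, which is the quotient by $\tau\mapsto\tau+1$ of the horoball
\begin{displaymath}
H_{Y}=\lbrace\tau=x+iy\mid y>Y\rbrace,\qquad Y=R/2\pi.
\end{displaymath}
The horizontal translations are isometries of $H_{Y}$, and $\tau\mapsto\tau/Y$ is an isometry from $H_{Y}$ onto $H_{1}$. So the mass to be subtracted at each cusp is
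\begin{displaymath}
\int_{0}^{1}\!\!\int_{Y}^{\infty}p_{t}^{H_{Y}}(\tau,\tau)\frac{dy\,dx}{y^{2}}=\frac{q(t)}{R},\qquad q(t)=2\pi\int_{1}^{\infty}p_{t}^{H_{1}}(iy,iy)\frac{dy}{y^{2}}.
\end{displaymath}
The function $q$ does not depend on $R$, and
\begin{equation}\label{eq:trivial}
\theta_{h}(\LB_{0};t)=A_{h}\,p(t)-\frac{n}{R}\,q(t).
\end{equation}

We check that $q$ is admissible. By Proposition \ref{proposition:time} and the finiteness of (\ref{eq:hyp}) and (\ref{eq:par}), the function $e^{-\kappa t}\theta_{h}(\LB_{0};t)$ is admissible. By (\ref{eq:trivial}), so is $e^{-\kappa t}q(t)$. This gives the required behavior of $q$ at $0$. At infinity it suffices to note that $0\leq q\leq 2\pi p$.

Put $c=\FP(q)$. From (\ref{eq:FP}), (\ref{eq:trivial}) and Theorem \ref{theorem:classical} \textit{ii} we get
\begin{equation}\label{eq:triv}
\FP\bigl(e^{-\kappa t}\theta_{h}(\LB_{0};t)\bigr)=-(2g-2+n)\,b-\frac{nc}{R}+o(1).
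\end{equation}
The proposition is the sum of (\ref{eq:hyp}), (\ref{eq:par}) and (\ref{eq:triv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:comparison}]
Insert Propositions \ref{proposition:smooth} and \ref{proposition:hyperbolic} into Proposition \ref{proposition:time}. The terms $\log\kappa$ and $nR/6$ cancel, and we are left with
\begin{displaymath}
\log\frac{\detp\Delta_{\rho}}{A_{\rho}}-\log\frac{Z'(U,1)}{A_{h}}-(2g-2+n)\,b-n\Bigl(c_{\DD}+\frac12-\frac{I}{6}\Bigr)=\frac{n}{R}\Bigl(c-\frac23\Bigr).
\end{displaymath}
This holds for every $R\in(R_{0},R_{1})$, while the left hand side and $c$ do not depend on $R$. Hence both sides vanish.
\end{proof}

\subsection{Consequences for the Quillen metric}
\begin{corollary}\label{corollary:Quillen}
On the line $\lambda(\omega_{X})$ we have
\begin{displaymath}
12\log\frac{\|\cdot\|_{Q}}{\|\cdot\|_{Q,\rho}}=n(\log2-I)+\log C(g,n)-\log C(g,0).
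\end{displaymath}
\end{corollary}
\begin{proof}
By (\ref{eq:L2}), Definition \ref{definition:Quillen} and Theorem \ref{theorem:comparison},
\begin{align*}
2\log\frac{\|\cdot\|_{Q}}{\|\cdot\|_{Q,\rho}}&=\log\Bigl(\frac{A_{h}}{A_{\rho}}\cdot\frac{2^{(g+2)/3}\detp\Delta_{\rho}}{E(g,n)Z'(U,1)}\Bigr)\\
&=n\Bigl(\frac13\log2+\frac12\log\pi+c_{\DD}+\frac12-\frac{I}{6}\Bigr)\\
&=\frac{n}{6}\Bigl(\log2-I+\frac12-12\zeta'(-1)\Bigr).
\end{align*}
Finally, $n(\frac12-12\zeta'(-1))=\log C(g,n)-\log C(g,0)$.
\end{proof}

\section{The self-intersection and the proof of Theorem A}\label{section:proof}
We return to $\XX\rightarrow\BS$ and write $\omega=\omega_{\XX/\BS}$ and $L=\omega(D)$. We apply Construction \ref{construction:cap} with the same $R_{0}$, $R_{1}$ and $\varphi$ at all the cusps of all the complex fibers. Complex conjugation preserves the function $u$, so the resulting metric $\rho$ is $F_{\infty}$-invariant.

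\begin{proposition}\label{proposition:intersection}
In $\ACH^{1}(\BS)$ we have
\begin{displaymath}
L_{\hyp}\cdot L_{\hyp}=\omega_{\rho}\cdot\omega_{\rho}+\ac(\psi_{W})+[n(\log2-I)].
\end{displaymath}
\end{proposition}
\begin{proof}
Fix $R\in(R_{0},R_{1})$. Choose a smooth function $a$ on $(R_{0},\infty)$, equal to $\log u$ for $u\leq R_{1}$ and constant for large $u$. Let $L_{0}$ be $L$ with the smooth metric that is hyperbolic outside the caps and satisfies $\|dz/z\|=\sqrt{2}\,e^{a(u)}$ near each cusp. We shall use that a local frame of norm $e^{F(u)}$ has Chern form $-F''(u)\,du\,d\vartheta/2\pi$, written as a density, with $\vartheta=\arg z$.

First, (\ref{eq:rule1}) and an integration by parts give
\begin{equation}\label{eq:first}
\begin{split}
L_{\hyp}\cdot L_{\hyp}-L_{0}\cdot L_{0}&=\Bigl[-n\int_{R}^{\infty}(\log u-a)(\log u+a)''\,du\Bigr]\\
&=\Bigl[n\Bigl(\frac1R-\int_{R}^{\infty}a'^{2}\,du\Bigr)\Bigr].
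\end{split}
\end{equation}
The boundary term vanishes at $R$, and it is $O(\log u/u)$ at infinity.

Next, put $\overline{\OO(D)}=L_{0}\otimes\omega_{\rho}^{-1}$ and $\overline{M}=L_{0}\otimes\omega_{\rho}$. By bilinearity,
\begin{displaymath}
L_{0}\cdot L_{0}-\omega_{\rho}\cdot\omega_{\rho}=\overline{\OO(D)}\cdot\overline{M},
\end{displaymath}
and we compute this with (\ref{eq:rule2}). The function $\log\|1_{D}\|$ vanishes outside the caps and equals $a+\varphi-u$ near each cusp. The frame $(dz/z)\otimes dz$ of $M$ has norm $2e^{\beta(u)}$, where $\beta=a-\varphi$.

The sections $\sigma_{j}$ are disjoint and lie in the smooth locus of $\pi$, so the residue trivializes $\sigma_{j}^{\ast}L$ over $\BS$. The resulting isomorphism $\sigma_{j}^{\ast}M\simeq\sigma_{j}^{\ast}\omega$ sends our frame to $dz$, which has Wolpert norm $1$. Hence
\begin{displaymath}
\sum_{j}\ac(\sigma_{j}^{\ast}\overline{M})=\ac(\psi_{W})+[n(\log2+\beta(\infty))].
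\end{displaymath}
Each cusp contributes to the integral in (\ref{eq:rule2}) the quantity
\begin{align*}
-\int_{R}^{\infty}(a+\varphi-u)\beta''\,du&=\int_{R}^{\infty}(a'+\varphi'-1)\beta'\,du\\
&=\int_{R}^{\infty}(a'^{2}-\varphi'^{2})\,du-\beta(\infty)+\beta(R).
\end{align*}
Since $\beta(R)=2\log R-R$, we arrive at
\begin{equation}\label{eq:second}
\begin{split}
L_{0}\cdot L_{0}-\omega_{\rho}\cdot\omega_{\rho}={}&\ac(\psi_{W})\\
&+\Bigl[n\Bigl(\log2+2\log R-R+\int_{R}^{\infty}(a'^{2}-\varphi'^{2})\,du\Bigr)\Bigr].
\end{split}
\end{equation}
Add (\ref{eq:first}) and (\ref{eq:second}), and compare with (\ref{eq:I}).
\end{proof}

\begin{proof}[Proof of Theorem A]
We apply successively Corollary \ref{corollary:Quillen} on every complex fiber, Theorem \ref{theorem:smooth} and Proposition \ref{proposition:intersection}:
\begin{align*}
12\,\ac(\lambda(\omega)_{Q})-\Delta_{\XX/\BS}
&=12\,\ac(\lambda(\omega)_{Q,\rho})-\Delta_{\XX/\BS}+[n(\log2-I)]\\
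&\qquad+[\log C(g,n)-\log C(g,0)]\\
&=\omega_{\rho}\cdot\omega_{\rho}+[n(\log2-I)]+[\log C(g,n)]\\
&=L_{\hyp}\cdot L_{\hyp}-\ac(\psi_{W})+\ac(\OO(C(g,n))).
\end{align*}
This is the identity of the theorem.
\end{proof}

\begin{remark}
No step distinguishes between values of $(g,n)$, and no denominators are introduced in $\ACH^{1}(\BS)$. In particular the case $(g,n)=(0,3)$ is included. The applications of Theorem A to special values of Selberg zeta functions in \cite{Freixas} follow as they do there.
\end{remark}

\end{document}
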